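\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Read}{\mathsf{read}}
\newcommand{\Write}{\mathsf{write}}
\newcommand{\qerr}{q_{\mathsf{err}}}
\newcommand{\qsink}{q_{\mathsf{sink}}}

\title{A short proof that safety of round-based\\
shared-memory systems is \PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a round-based register protocol, arbitrarily many identical processes
advance asynchronously through rounds, and each round has its own shared
registers. Bertrand, Markey, Sankur and Waldburger showed that deciding
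whether such a protocol avoids an error state is \PSPACE-complete, and is
hard already with one register per round and no access to earlier rounds.
We give a short, self-contained proof. The upper bound uses only words of
moves, in which letters are inserted and erased. The lower bound writes the
run of a Turing machine into the registers, one symbol per round. The same
arguments give exponential upper and lower bounds on the number of rounds
and of processes needed to reach an error.
\end{abstract}

\section{Introduction}

A distributed algorithm is usually meant to work however many processes run
it, and parameterized verification seeks to check all these instances at
once. For processes that share finitely many registers, a basic tool is the
\emph{copycat} argument: additional processes can follow an existing one, and
later repeat one of its writes when the value is needed~\cite{EGM}.
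Algorithms such as Aspnes' consensus algorithm~\cite{Aspnes} are harder to
analyse, because they use new registers in every round and put no bound on
how far apart the processes drift.

Bertrand, Markey, Sankur and Waldburger~\cite{BMSW} modelled these algorithms
by round-based register protocols, and proved that the safety problem is
\PSPACE-complete. Their upper bound passes to an abstract semantics and
studies the order in which registers are first written. Executions whose
orders agree on every window of rounds are merged by normalising these
orders, and coverable states are computed by saturation along synchronised
prefixes of the orders. Their lower bound builds a protocol that evaluates a
quantified Boolean formula by enumerating valuations.

Waldburger~\cite{Wal} later extended the upper bound to properties that may
also require states to be empty, keeping the lower bound of~\cite{BMSW}. That
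proof is the closest to ours. It puts abstract executions in a normal form
with few steps per round, guesses their \emph{footprints} on a sliding window
of rounds, and glues consistent footprints into an execution.

\paragraph*{Contributions}
We reprove the theorem of~\cite{BMSW} from the definitions and Savitch's
theorem.

For the upper bound, we replace executions by words of moves, subject to a
condition on each move that depends only on the \emph{set} of moves to its
left. Repeated moves can then be deleted, which leaves few moves per round.
Moves of a new round can also be inserted anywhere without affecting those
of earlier rounds. The sliding window is taken from~\cite{BMSW,Wal}, and the
replay of a first write by copycats goes back to~\cite{EGM}. The
simplification is that our words carry no configurations. No abstract
transition system is needed, the normal form of~\cite{Wal} becomes the
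deletion of duplicates, and gluing becomes the insertion of letters.
First-write orders, merging and saturation do not appear.

For the lower bound, we use the classical encoding of a computation as one
word obeying a local rule~\cite{MS}; see also~\cite{Orlin} for hardness of
time-invariant systems of constraints. Each register of our protocol can
receive only one value, so correctness follows from a one-line invariant.
Unlike the reduction of~\cite{BMSW}, this one works over a fixed data
alphabet.

\medskip
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:words} relates
executions to words. The algorithm is in Section~\ref{sec:upper} and the
reduction in Section~\ref{sec:lower}.

\section{Round-based systems and their executions}

\subsection{Protocols and the safety problem}\label{sec:model}

\begin{definition}[\cite{BMSW}]
A \emph{round-based register protocol}
$\mathcal P=\langle Q,q_0,d,D,v,\Delta\rangle$ consists of a finite set $Q$ of
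states, an initial state $q_0$, a number $d$ of registers per round, a finite
data alphabet $D$ with an initial value $\bot$, a visibility range $v$, and a
set $\Delta$ of transitions $(q,a,q')$. Here $q,q'\in Q$, and the action $a$
is one of
\[
\Inc,\qquad
\Read^{-i}_\alpha(x)\ \text{ with } 0\le i\le v,\qquad
\Write_\alpha(x)\ \text{ with } x\ne\bot,
\]
where $1\le\alpha\le d$ and $x\in D$. The size of $\mathcal P$ is
$|\mathcal P|=|Q|+|D|+|\Delta|+v+d$.
\end{definition}

Each process occupies a \emph{location} $(q,k)\in Q\times\mathbb N$, made of a
state and a round. A \emph{move of round $k$} is a pair
$\theta=((q,a,q'),k)\in\Delta\times\mathbb N$. Its \emph{source} is $(q,k)$.
Its \emph{target} is $(q',k+1)$ if $a=\Inc$ and $(q',k)$ otherwise; in both
cases $\theta$ \emph{enters} $q'$. A process at the source may perform
$\theta$ and go to the target, with the following rules.
\begin{itemize}
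\item If $a=\Read^{-i}_\alpha(x)$, register $\alpha$ of round $k-i$ must hold
$x$. Registers of negative rounds always hold $\bot$.
\item If $a=\Write_\alpha(x)$, register $\alpha$ of round $k$ is set to $x$.
Registers change in no other way.
\end{itemize}
An \emph{execution} starts with some finite number of processes at $(q_0,0)$
and with $\bot$ in all registers, and performs finitely many moves, one at a
time. A state is \emph{coverable} if some execution puts a process in it.

\medskip
\noindent\fbox{\begin{minipage}{.97\linewidth}
\textsc{Safety problem}\\
\textbf{Input}: A protocol $\mathcal P$ and one of its states, $\qerr$.\\
\textbf{Question}: Do all executions, with any number of processes, avoid
$\qerr$?
\end{minipage}}
\medskip

\noindent We assume $\qerr\ne q_0$, as otherwise the answer is trivially no.

\subsection{Monotonicity and justified words}\label{sec:words}

\begin{definition}
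Let $s=u\,\theta\,u'$ be a finite word of moves. This occurrence of $\theta$
is \emph{justified in $s$} if:
\begin{enumerate}
\item[(J1)] the source of $\theta$ is $(q_0,0)$ or the target of a move of $u$;
\item[(J2)] if $\theta$ reads $x\ne\bot$ from a register, some move of $u$
writes $x$ to that register;
\item[(J3)] if $\theta$ reads $\bot$ from a register, no move of $u$ writes to
that register.
\end{enumerate}
The word $s$ is \emph{justified} if all its occurrences of moves are. A
\emph{witness} is a justified word in which no move is repeated and some move
enters $\qerr$.
\end{definition}

These conditions depend only on the set of moves that occur in $u$.

\begin{lemma}\label{lem:witness}
The state $\qerr$ is coverable if and only if there is a witness. Moreover,
for a witness of length $\ell$, some execution with at most $2\ell$ processes
reaches the targets of all its moves.
\end{lemma}

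\begin{proof}
The word of moves of an execution is justified; for (J3), recall that $\bot$
cannot be written. Keep only the first occurrence of each move. The set of
moves to the left of a kept occurrence is unchanged, so the word stays
justified. If the execution covers $\qerr$, we obtain a witness.

Conversely, take a witness of length $\ell$. Immediately before each read of a
value other than $\bot$, insert a copy of the earlier write given by (J2). Let
$\theta_1\cdots\theta_n$ be the result, so $n\le2\ell$. Every copy comes after
its original, so (J1) and (J3) still hold. Thus
\begin{equation}\label{eq:last}
\text{each read asks for the last value written to its register,
or for $\bot$ if there is none.}
\end{equation}
For each $j\le n$, following (J1) backwards from position $j$ gives a set of
positions $P_j=\{i_1<\dots<i_r=j\}$ whose moves form a path of locations from
$(q_0,0)$ to the target of $\theta_j$.

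Run $n$ processes in stages $i=1,\dots,n$. In stage $i$, all processes $j$ with
$i\in P_j$ perform $\theta_i$, one after the other. They are at its source, by
the choice of $P_j$. There is at least one of them, since $i\in P_i$, and
performing a move several times in a row has the same effect on the registers
as performing it once. By induction on $i$, the registers therefore evolve as
along $\theta_1\cdots\theta_n$, and every read succeeds by~\eqref{eq:last}.
Process $j$ ends at the target of $\theta_j$.
\end{proof}

\begin{example}
When $d=1$ and $v=0$, we omit the indices of actions. Let $A,B,C$ be the three
moves of round $0$ along
\[
q_0\xrightarrow{\Write(a)}q_1\xrightarrow{\Write(b)}q_2
\xrightarrow{\Read(a)}\qerr .
\]
The word $ABC$ is a witness, although $B$ overwrites the value that $C$ needs.
The proof turns it into $ABAC$, with $P_3=\{3\}$ and $P_4=\{1,2,4\}$. Process
$3$ restores $a$, and process $4$ reaches $\qerr$.
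\end{example}

\section{Complexity of the safety problem}

\subsection{An algorithm in polynomial space}\label{sec:upper}

\begin{theorem}\label{th:upper}
Safety of round-based register protocols can be decided in polynomial space.
\end{theorem}

By Savitch's theorem~\cite{Savitch}, nondeterministic polynomial space equals
\PSPACE, which is closed under complement. By Lemma~\ref{lem:witness}, it is
thus enough to search for a witness nondeterministically.

Let $h=\max(v,1)$. For a word $s$, let $s[k]$ be the subword formed by its
moves of rounds $k-h,\dots,k$. For a move of round $k$, condition (J1) involves
only moves of rounds $k-1$ and $k$, while (J2) and (J3) involve only moves of
rounds $k-v,\dots,k$. Hence
\begin{equation}\label{eq:local}
\text{a move of round $k$ is justified in $s$ if and only if it is justified
in $s[k]$.}
\end{equation}
The algorithm guesses $s[0],s[1],\dots$ in turn.

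\medskip
\noindent\fbox{\begin{minipage}{.97\linewidth}
\textbf{Algorithm 1.} Start with the empty word $w$. For $k=0,1,2,\dots$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Erase from $w$ the moves of round $k-h-1$.
\item Guess a set of moves of round $k$, and insert each of them once,
anywhere in $w$.
\item If some move of round $k$ in $w$ is not justified in $w$, reject.
\item If some move of round $k$ in $w$ enters $\qerr$, accept.
\end{enumerate}
\end{minipage}}

\begin{lemma}\label{lem:algo}
Algorithm 1 has an accepting computation if and only if there is a witness.
\end{lemma}

\begin{proof}
Given a witness $s$, guess so that $w=s[k]$ after Step 2 of iteration $k$.
By~\eqref{eq:local}, Step 3 never rejects, so Step 4 eventually accepts.

Conversely, follow an accepting computation. We maintain a justified word $s$
without repetitions, initially empty, such that after iteration $k$ all its
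moves have round at most $k$ and $s[k]=w$. After Step 1 of iteration $k$, the
word $w$ is the subword of $s$ formed by the moves of rounds $k-h,\dots,k-1$.
Copy the insertions of Step 2 into $s$: place each maximal block of new moves
right after the letter that it follows in $w$, or at the front if there is no
such letter. Then $s[k]=w$. By~\eqref{eq:local}, the old moves remain justified
in $s$, since no $s[r]$ with $r<k$ has changed, and the new moves are justified
in $s$, since they passed Step 3. When Step 4 accepts, $s$ is a witness.
\end{proof}

\noindent\textbf{Space.}
During iteration $k$, store a move $(\delta,r)$ as $(\delta,k-r)$. Then $w$ is
a word without repetitions over $\Delta\times\{0,\dots,h\}$, an alphabet of
size $L=(h+1)|\Delta|$. Step 3 uses only differences between rounds, except
that (J1) needs to know whether $k=0$. So we keep this one bit instead of $k$,
and the space used is polynomial.

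\medskip
\noindent\textbf{Termination.}
There are at most $K=(L+1)^L$ stored words. Once Step 3 is passed, the stored
word determines how the computation can continue. A shortest accepting
computation thus never has the same stored word twice at that point, and lasts
at most $K$ iterations. We may therefore reject after $K$ iterations, using a
counter of polynomially many bits. This proves Theorem~\ref{th:upper}.\qed

\medskip
The witness built from a shortest accepting computation has only moves of
rounds below $K$, so its length is at most $K|\Delta|$.
Lemma~\ref{lem:witness} then gives exponential upper bounds as in~\cite{BMSW}.

\begin{corollary}\label{cor:bounds}
If $\qerr$ is coverable, it can be covered at a round at most $K$ with at most
$2K|\Delta|$ processes.
\end{corollary}

\subsection{A matching lower bound}\label{sec:lower}

\begin{theorem}\label{th:lower}
Safety is \PSPACE-hard for protocols with $v=0$, $d=1$ and a fixed data
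alphabet.
\end{theorem}

\begin{proof}
Fix a deterministic one-tape Turing machine $M$ that decides a \PSPACE-complete
language in polynomial space. Given an input $y$, we build a protocol in which
$\qerr$ is coverable if and only if $M$ accepts $y$. This suffices, as \PSPACE{}
is closed under complement.

Choose $n\ge3$, polynomial in $|y|$, such that the input and the run of $M$ fit
in $n-2$ cells. Write the configuration at time $t$ as a word $C_t$ of length
$n-2$, in which the scanned cell is tagged with the control state. A halting
configuration is repeated forever. Consider the infinite word
\[
c_0c_1c_2\cdots\;=\;\#\,C_0\,\#\,C_1\,\#\,C_2\cdots ,
\]
whose alphabet $\Gamma$ depends only on $M$. The next content of a cell is
determined by that cell and its two neighbours, and appears $n-1$ positions
later. The separator $\#$ also recurs every $n-1$ positions. So there is a
function $f\colon\Gamma^3\to\Gamma$, depending only on $M$, such that
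\begin{equation}\label{eq:rule}
c_0\cdots c_{n-1}=\#\,C_0\,\#
\qquad\text{and}\qquad
c_{k+n}=f(c_k,c_{k+1},c_{k+2})\quad\text{for all }k\ge0.
\end{equation}
Call a symbol \emph{accepting} if it is tagged with the accepting state. Then
$M$ accepts $y$ if and only if some $c_k$ is accepting.

The protocol has data alphabet $\Gamma\cup\{\bot\}$, states
$q_0,p,\qsink,\qerr$, and the following paths. Each path has its own
intermediate states, with one action per transition.
\begin{align*}
&\text{(input)} &&
q_0\xrightarrow{\Write(c_0)\ \Inc\ \Write(c_1)\ \cdots\ \Inc\ \Write(c_{n-1})}
\qsink\\
&\text{(travel)} &&
q_0\xrightarrow{\Write(c_0)}p\quad\text{and}\quad p\xrightarrow{\Inc}p\\
&\text{(rule)} &&
p\xrightarrow{\Read(a)\ \Inc\ \Read(b)\ \Inc\ \Read(e)\ \Inc^{n-2}\
\Write(f(a,b,e))}\qsink\quad\text{for }a,b,e\in\Gamma\\
&\text{(error)} &&
p\xrightarrow{\Read(a)}\qerr\quad\text{for accepting }a\in\Gamma
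\end{align*}
It has size $O(n)$ and can be built in polynomial time.

We claim that \emph{the only value ever written in round $k$ is $c_k$}, and
argue by induction along an execution. The claim is clear for (input) and
(travel), since processes in $q_0$ are in round $0$. A process that starts
(rule) in round $k$ and reaches its final write has read values $a,b,e\ne\bot$
in rounds $k,k+1,k+2$. By induction these are $c_k,c_{k+1},c_{k+2}$, so
by~\eqref{eq:rule} it writes $c_{k+n}$, and it does so in round $k+n$. This
proves the claim. Consequently, if $\qerr$ is coverable, some $c_k$ is
accepting.

Conversely, suppose that $c_j$ is accepting. Let one process run (input). Then,
for $k=0,\dots,j-n$ in turn, let a new process travel to $(p,k)$ and run (rule)
for $c_k,c_{k+1},c_{k+2}$. These values are already in place because $n\ge3$,
and the process writes $c_{k+n}$. A last process travels to $(p,j)$, reads
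$c_j$ and enters $\qerr$.
\end{proof}

The construction also shows that Corollary~\ref{cor:bounds} must be
exponential, as proved in~\cite{BMSW} with separate protocols. Apply it to a
fixed machine that, on input $0^m$, counts in binary in space $O(m)$ and
accepts after at least $2^m$ steps. The protocol has size $O(m)$. To enter
$\qerr$, a process must read a cell of some $C_t$ with $t\ge2^m$, hence be in a
round at least $2^m$. For $i\ge1$, a cell of $C_i$ can be written only by
(rule), whose middle read is the same cell of $C_{i-1}$. So (rule) is completed
at least $t$ times. As it ends in $\qsink$, this takes at least $2^m$
processes.

\medskip
Together, Theorems~\ref{th:upper} and~\ref{th:lower} give the main result
of~\cite{BMSW}.

\begin{corollary}
Deciding safety of round-based register protocols is \PSPACE-complete, both in
general and under the restriction $v=0$, $d=1$.
\end{corollary}

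\section{Conclusion}

The upper bound rests on two facts: only the first occurrence of a move
matters, and a move depends only on its own round and a few earlier ones. The
lower bound needs only that a process can carry a value to a later round. We
have not revisited the lower bound of~\cite{BMSW} on the number of
simultaneously active rounds, which the theorem does not use. Our witnesses
also do not record when a location becomes empty, so the more general
properties of~\cite{Wal} remain outside their scope.

\end{document}
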